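\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\bR{\mathbb R}
\newcommand\bQ{\mathbb Q}
\newcommand\bN{\mathbb N}
\newcommand\bZ{\mathbb Z}
\newcommand\cc{\mathfrak c}
\newcommand\one{\mathbf 1}
\newcommand\cl{\operatorname{cl}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Closed Subgroups of $\bZ^{\cc}$\\ Realize All Covering Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n=0,1,\dots,\infty$, a closed separable subgroup of covering dimension exactly $n$ is constructed in the strongly zero-dimensional group $\bZ^{\cc}$. The same is done in the $\cc$th power of the countably infinite discrete Boolean group.
\end{abstract}

\maketitle

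Shakhmatov's Problem~2.1 in \cite{88} concerns the monotonicity of covering dimension\footnote{All spaces are Tychonoff, and $\cc=2^\omega$. A family has \emph{order at most $n$} if no point belongs to more than $n+1$ of its members. We write $\dim_0X\le n$ if each finite cozero cover of $X$ has a finite cozero refinement of order at most $n$, and call $X$ \emph{strongly zero-dimensional} if $\dim_0X=0$. For separable metrizable spaces, $\dim_0$ is the usual dimension $\dim$.} in topological groups: can a subgroup $H$ of a group $G$ satisfy $\dim_0H>\dim_0G$? This cannot happen if $G$ is locally pseudocompact or Lindel\"of $\Sigma$ \cite{88,Sh}, nor if $H$ is $\bR$-factorizable \cite[Theorem~2.7]{Tk}. Sipacheva \cite{S1} gave an example with $H$ closed and $\dim_0G=0$, and in \cite{S2} she made $G$ Boolean. Both proofs establish only that $\dim_0H>0$, and $G$ is a product of second countable groups tailored to $H$. The last remark of \cite{S2} leaves open whether, with $H$ closed, the Boolean group $G$ can be given a linear topology.\footnote{A group topology is \emph{linear} if open subgroups form a base at the identity.} Here we show, in ZFC, that the single group $\bZ^{\cc}$ contains closed separable subgroups of \emph{every} dimension $\dim_0$, finite or infinite. So does $A^{\cc}$ for any countably infinite discrete Abelian group $A$ of prime exponent. Exponent $2$ answers the question from \cite{S2}.

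We build a space $X$, embed a group with basis $X$ in the power as a closed subgroup, extend a map $X\to[0,1]^n$ over this group, and compute the dimension. Several ingredients are borrowed. For spaces rather than groups, closed subsets of powers of $\bN$ of any prescribed dimension were constructed by Charalambous \cite{Ch82}. Our $X$ resembles the spaces of Terasawa \cite{Te} and is obtained by the method of van Douwen \cite{vD} and Przymusi\'nski \cite{Prz}. The dimension of its powers is controlled by the general position argument of Anderson and Keisler \cite{AK}. Lemma~\ref{graph} is a form of a classical diagonal construction (see \cite{RSW}), and Lemma~\ref{closed} is close to the description of the dual of $C(X,\bZ)$ by Eda and Ohta \cite{EO}. The descent along a tree in Lemma~\ref{torsion} is modelled on the retractions of Gartside, Reznichenko, and Sipacheva \cite{GRS}, which also underlie \cite{S1,S2}. The main new step is Lemma~\ref{integer}, which replaces these retractions when a neighborhood of zero can impose only finitely many integer equations.

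Fix an integer $n\ge1$. Let $I=[0,1]$, and identify $C=2^\omega$ with the Cantor set in $I$. The initial segment of length $l$ of $z\in C$ is denoted by $z|l$.

\begin{lemma}\label{graph}
There is a map $a\colon 2^{<\omega}\to I^n$ such that $\varphi(z)=\lim_l a(z|l)$ exists for all $z\in C$, and every closed set $F\subset C\times I^n$ projecting onto $C$ contains $\cc$ points of the graph of $\varphi$.
\end{lemma}

\begin{proof}
These sets $F$ form a compact space in the Hausdorff metric. Let $z\mapsto F_z$ map $C$ continuously onto this space, with all fibers of cardinality $\cc$, and let $\theta\colon C\to I^n$ be a continuous surjection. The set $Z=\{(z,w)\in C^2:(z,\theta(w))\in F_z\}$ is compact, and its first projection is $C$. For $t\in2^{<\omega}$, let $w(t)$ be the least $w$ such that $(z,w)\in Z$ for some $z$ extending $t$, and put $a(t)=\theta(w(t))$. For each $z$, the sequence $w(z|l)$ is nondecreasing, and its limit $w$ satisfies $(z,w)\in Z$. Hence $\varphi(z)=\theta(w)$ exists and $(z,\varphi(z))\in F_z$.
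\end{proof}

The graph $M$ of $\varphi$ is completely metrizable, because it is the intersection of the open sets $\{(z,y):|y-a(z|l)|<1/k\text{ for some }l\ge k\}$, $k\ge1$.

We enlarge the tree $2^{<\omega}$ as follows. To each $t\in 2^l$ we attach a terminal child $d=(t,y)$ for every $y\in I^n$ whose coordinates are multiples of $2^{-l}$, and we set $a(d)=\varphi(d)=y$. The new nodes are called \emph{leaves}, and $D$ denotes the set of leaves. The level of a node $t$ is denoted by $|t|$. The set $K=C\cup D$ is identified with the set of maximal branches of this finitely branching tree, and the \emph{cone} $[t]\subset K$ consists of the branches through $t$. The cones form a base of a compact metrizable topology on $K$.

The \emph{$l$-cells} are the cones $[t]$ with $|t|=l$ and the cones $[d]=\{d\}$ with $d\in D$, $|d|<l$. They form a finite partition of $K$. A function is \emph{$l$-simple} if it is constant on each $l$-cell. For $x\in K$, we write $\tilde x=(x,\varphi(x))\in K\times I^n$, and we use the same notation for tuples and sets. The set of accumulation points of $\tilde D$ is $C\times I^n$.

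Call $S\subset C$ \emph{independent} if there is no \emph{relation}
$$
T_1\tilde z_1+\dots+T_k\tilde z_k=u
$$
in which $k\ge1$, the points $z_i\in S$ are distinct, the $T_i$ are invertible rational matrices of size $n+1$, and $u\in\bQ^{n+1}$. A family of $k$-tuples is \emph{disjoint} if the tuples are injective and no two of them share an entry. It is \emph{independent} if, in addition, the set of all their entries is independent.

\begin{lemma}\label{indep}
\begin{enumerate}
\item If $S$ is independent, then the set of all $\tilde\tau$, where $\tau\in S^k$ is injective, has dimension at most $n$.
\item Any subset of $C$ of cardinality $\cc$ has an independent subset of cardinality $\cc$.
\item Let $S$ be independent, $|S|<\cc$, and let $\mathscr T$ be an independent family of $\cc$ $k$-tuples. Then the entries of some $\tau\in\mathscr T$ lie outside $S$ and form an independent set together with $S$.
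\item If $F\subset(K\times I^n)^k$ is closed and $\tilde{\mathscr T}\subset F$ for an uncountable independent family $\mathscr T$, then the same holds for an independent family of cardinality $\cc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All minors of the Hilbert matrix of size $N=k(n+1)$ are nonzero. By independence, this matrix maps our set homeomorphically into the set of points of $\bR^N$ with at most $n$ rational coordinates. The latter set has dimension $n$ (see \cite[Chapter~1]{Eng}).

(2) Take a maximal independent subset $S$. Every other point of the given set is determined by a relation with points of $S$, and there are at most $\max\{|S|,\omega\}$ such relations.

(3) Discard the tuples meeting $S$. If the assertion fails, then each remaining tuple has a nonempty set of entries which satisfy a relation together with finitely many points of $S$. There are fewer than $\cc$ choices of the positions of these entries, the points of $S$, the matrices, and $u$. So two tuples have the same data. Subtracting their relations contradicts the independence of $\mathscr T$.

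(4) After removing countably many tuples, we may assume that $\tilde{\mathscr T}$ has no isolated points. Fix a complete metric on $M^k$, and enumerate all data $(T_1,\dots,T_r,u)$ of relations. We construct open boxes $W_s\subset M^k$, $s\in 2^{<\omega}$, which meet $\tilde{\mathscr T}$, have diameter at most $2^{-|s|}$, and contain the closures of their successors. We also require that the $k2^l$ sides of the boxes of level $l$ be pairwise disjoint, and that points taken from distinct sides satisfy none of the first $l$ relations. To pass to the next level, choose two points of $\tilde{\mathscr T}$ in each box and surround them by sufficiently small boxes; this works because the failure of a relation is an open condition. The branches of this scheme determine the required $\cc$ tuples.
\end{proof}

The space $X$ will depend on a function $\nu\colon D\to\bN$ with $\nu(d)\ge|d|$. We specify $\nu$, in terms of the tree alone, before Lemma~\ref{arith}; until then its choice is immaterial.

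Call a triple $(k,B_0,B_1)$ with $B_0,B_1\subset D^k$ \emph{rich} if there is an independent family of $\cc$ tuples $\tau\in C^k$ with $\tilde\tau\in\cl\tilde B_0\cap\cl\tilde B_1$. List the rich triples in a sequence of length $\cc$ in which each of them occurs $\cc$ times. By Lemma~\ref{indep}(3), we can recursively choose such a tuple $\tau$ for each term of the list so that the chosen tuples form an independent family. From now on, $S$ denotes the set of all their entries.

Let $\tau=(x_1,\dots,x_k)$ be chosen for $(k,B_0,B_1)$. Pick tuples $(d_j(x_1),\dots,d_j(x_k))$, $j\in\omega$, in $B_0$ for even $j$ and in $B_1$ for odd $j$, so that every entry $x$ of $\tau$ satisfies
\begin{equation}\label{sparse}
\widetilde{d_j(x)}\to\tilde x\qquad\text{and}\qquad l_{j+1}(x)>\nu(d_j(x)).
\end{equation}
Here $l_j(x)$ is the least $l$ with $d_j(x)\notin[x|l]$. Since $l_j(x)\le|d_j(x)|$, these numbers strictly increase.

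We set $X=D\cup S$. The leaves are declared isolated, and a base at $x\in S$ consists of the sets
$$
U(x,J)=\{x\}\cup\{d_j(x):j\in J\},\quad\text{where $J\subset\omega$ has asymptotic density $1$}.
$$
This topology is finer than that induced from $K$. The sets $U(x,J)$ are closed in $K$ and hence clopen in $X$, and $D$ is dense in $X$. Every set of density $1$ contains both even and odd numbers, so the tuple chosen for $(k,B_0,B_1)$ lies in the closures of both $B_0$ and $B_1$ in $X^k$.

\begin{lemma}\label{space}
\begin{enumerate}
\item Every closed set $F\subset C\times I^n$ projecting onto $C$ contains uncountably many points of $\tilde S$.
\item For every continuous $f\colon X^k\to\bR$, there is a countable $E\subset S$ such that $f(\tau)$ is a continuous function of $\tilde\tau$ on the set of injective tuples $\tau\in(S\setminus E)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $B\subset D$ so that $F$ is the set of accumulation points of $\tilde B$. The triple $(1,B,B)$ is rich by Lemmas~\ref{graph} and~\ref{indep}(2), and it occurs in the list $\cc$ times.

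(2) We may assume $f$ bounded. For rationals $\alpha<\beta$, put $B_0=D^k\cap\{f<\alpha\}$ and $B_1=D^k\cap\{f>\beta\}$. These sets have disjoint closures in $X^k$, so $(k,B_0,B_1)$ is not rich. By Lemma~\ref{indep}(4), a maximal disjoint family of tuples $\tau\in S^k$ with $\tilde\tau\in\cl\tilde B_0\cap\cl\tilde B_1$ is countable. Let $E$ consist of the entries of these families for all $\alpha<\beta$.

If $\tau\in(S\setminus E)^k$ is injective, then $f(\delta)$ has a limit as $\tilde\delta\to\tilde\tau$, $\delta\in D^k$. On the other hand, every $\sigma=(x_1,\dots,x_k)\in S^k$ is the limit in $X^k$ of the tuples $\delta_j=(d_j(x_1),\dots,d_j(x_k))$ along the filter of sets of density $1$, and $\tilde\delta_j\to\tilde\sigma$. Taking $\sigma=\tau$, we see that the above limit is $f(\tau)$. Taking $\tilde\sigma$ close to $\tilde\tau$, we then see that $f(\sigma)$ is close to $f(\tau)$.
\end{proof}

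We treat two cases together. In the \emph{integer case}, $\Lambda=A=\bZ$. In the \emph{torsion case}, $\Lambda=\bZ/p\bZ$ for a prime $p$, and $A$ is the direct sum of $\omega$ copies of $\Lambda$. The group $A$ is discrete. Let $H$ be the free $\Lambda$-module with basis $X$. For $g=\sum c_ix_i\in H$ and $f\colon X\to A$, put $\langle f,g\rangle=\sum c_if(x_i)$. The map $g\mapsto(\langle f,g\rangle)_{f\in C(X,A)}$ identifies $H$ with a subgroup of $A^{C(X,A)}$, and we give $H$ the induced topology.

For a clopen subset $W$ of $X$ or $K$, we write $g|W=\sum_{x_i\in W}c_ix_i$ and $g(W)=\sum_{x_i\in W}c_i$. Both depend continuously on $g$. The maps $X^k\to H$ given by $(x_1,\dots,x_k)\mapsto\sum c_ix_i$ are continuous too. In particular, the combinations of leaves are dense in $H$, so $H$ is separable.

\begin{lemma}\label{closed}
The subgroup $H$ is closed in $A^{C(X,A)}$.
\end{lemma}

\begin{proof}
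Let $\mu$ belong to the closure of $H$. On any finite set of functions, $\mu$ agrees with an element of $H$. Hence $\mu$ is additive and commutes with endomorphisms of $A$, and for each clopen $W\subset X$, there is a $\mu(W)\in\Lambda$ such that $\mu(b\one_W)=\mu(W)b$ for all $b\in A$. Moreover, the following holds.

\smallskip
$(*)$ \emph{If the functions $f_j\in C(X,A)$, $j\in\omega$, are supported in the members $W_j$ of a discrete family of clopen sets, then $\mu(f_j)=0$ for all but finitely many $j$, and $\mu(\sum f_j)=\sum\mu(f_j)$.}
\smallskip

In the integer case, apply to the map $(b_j)\mapsto\mu(\sum b_jf_j)$ Specker's theorem \cite{Sp} that every homomorphism $\bZ^\omega\to\bZ$ is a finite linear combination of projections. In the torsion case, $f=(f_j)_j$ is a continuous map to the discrete group $\bigoplus_\omega A\cong A$. The $\mu(f_j)$ are the components of $\mu(f)$, and $\mu(\sum f_j)$ is their sum.

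We claim that each $z\in K$ lies in a cone $V$ for which the functional $f\mapsto\mu(f\one_V)$ is a multiple of evaluation at $z$ if $z\in X$, and is zero otherwise. This is clear for leaves. For $z\in C$, let $U=U(z,\omega)$ if $z\in S$, and let $U=\varnothing$ otherwise. The sets $W_l=(X\cap[z|l])\setminus([z|(l+1)]\cup U)$ form a discrete clopen family in $X$. By $(*)$, there is an $m$ such that $\mu$ annihilates all functions supported in any $W_l$ with $l\ge m$. By $(*)$ again, it annihilates all functions supported in $[z|m]\setminus U$. This settles the case $z\notin S$.

Let $z\in S$ and $d_j=d_j(z)$. If $J$ has density $0$, then the singletons $\{d_j\}$, $j\in J$, form a discrete family. Every infinite subset of $\omega$ contains an infinite set of density $0$, so $\mu(\{d_j\})=0$ for all but finitely many $j$. Increase $m$ so that this holds for all $d_j$ in $U'=U\cap[z|m]$. For any $f\in C(X,A)$, the function $(f-f(z))\one_{U'}$ is supported in a set $\{d_j:j\in J\}$ with $J$ of density $0$, so $\mu$ annihilates it. Thus $\mu(f\one_{[z|m]})=\mu(U')f(z)$, which proves the claim.

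Finitely many of these cones cover $K$, and the maximal ones among them partition $K$. Therefore, $\mu\in H$.
\end{proof}

Our next goal is to construct, for each nonzero $c\in\Lambda$, a continuous map
\begin{equation}\label{ext}
\Phi_c\colon H\to I^n\quad\text{such that}\quad\Phi_c(cx)=\varphi(x)\text{ for all }x\in S.
\end{equation}
It suffices to define it on the clopen set $H_c=\{g:g(K)=c\}$, one coordinate at a time. Accordingly, in Lemmas~\ref{torsion} and~\ref{integer}, the letters $a$ and $\varphi$ stand for one fixed coordinate of these maps.

The \emph{descent} of $g\in H_c$ is the following sequence of nodes. It starts at the root $t_0$. If exactly one child $s$ of $t_l$ has $g([s])\ne0$, then $t_{l+1}=s$; otherwise it stops. Thus $g([t_l])=c$ for all $l$. An infinite descent follows some $x\in C$. Since $g$ has finite support, we then have $x\in S$ and $g|[x|l]=cx$ for all large $l$.

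Given such an $x$ and an $\varepsilon>0$, we use the following notation. We put $d_j=d_j(x)$, $l_j=l_j(x)$, and $\Delta=[\varphi(x)-\varepsilon,\varphi(x)+\varepsilon]$. By $V_j$ we denote the cone of level $l_j$ containing $d_j$. We choose $m$ so large that
\begin{equation}\label{m}
g|[x|m]=cx,\qquad a(x|l)\in\Delta\text{ for }l\ge m,\qquad a(d_j)\in\Delta\text{ for }l_j>m,
\end{equation}
and set $U=\{x\}\cup\{d_j:l_j>m\}$. Note that $U\subset[x|m]$.

\begin{lemma}\label{torsion}
In the torsion case, a map \eqref{ext} exists.
\end{lemma}

\begin{proof}
Put $\Phi(g)=a(t_L)$ if the descent of $g$ stops at $t_L$, and $\Phi(g)=\varphi(x)$ if it follows $x$ forever. In the former case, $\Phi(g')=\Phi(g)$ whenever $g'$ has the same values as $g$ on the $(L+1)$-cells.

In the latter case, the maximal cones contained in $[x|m]\setminus U$ partition this set. Let $f$ send them to distinct basis vectors of $A$ and vanish elsewhere. Then $f$ is continuous on $X$ and $\langle f,g\rangle=0$. Suppose that $g'$ agrees with $g$ on the $m$-cells and $\langle f,g'\rangle=0$. Then $g'(V)=0$ for each of these maximal cones $V$. So the descent of $g'$ reaches $x|m$ and never enters a cone missing $U$. Either it stays on $x$, or it enters some $V_j$ with $l_j>m$ and then proceeds to $d_j$. In both cases $\Phi(g')\in\Delta$.
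\end{proof}

In the integer case, the function $f$ of this proof is unavailable. Instead, we pack congruences modulo infinitely many primes into a single equation. Fix an integer $c\ne0$. Let $\Psi$ be the countable set of locally constant functions $K\to\bZ$, and assign to its elements $\psi$ distinct primes $p(\psi)>|c|\max|\psi|$. For a nonempty closed set $R\subset K$, let $R_l$ be the union of the $l$-cells meeting $R$, and put
$$
f^R_0=0,\qquad f^R_{l+1}=f^R_l+p(f^R_0)\cdots p(f^R_l)\,\one_{R_l\setminus R_{l+1}}.
$$
The function $f^R_l$ is $l$-simple, vanishes exactly on $R_l$, and is determined by $R_l$. At each point the sequence $(f_l^R)_l$ stabilizes. Its limit $f^R$ vanishes on $R$, is constant on every cone missing $R$, and satisfies
\begin{equation}\label{cong}
f^R\equiv f^R_l\pmod{p(f^R_l)}\quad\text{for all }l.
\end{equation}

Choose finite sets $\Psi_0\subset\Psi_1\subset\cdots$ with union $\Psi$ so that $\Psi_l$ contains all the functions $f^R_l$ and all $\one_{\{d\}}$ with $d\in D$, $|d|\le l$. For a leaf $d$, let $P_d=\prod_{\psi\in\Psi_{|d|}}p(\psi)$. The Chinese remainder theorem gives a $q_d\in\Psi$ such that
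$$
q_d(d)=0\quad\text{and}\quad q_d\equiv\psi-\psi(d)\pmod{p(\psi)}\ \text{ for all }\psi\in\Psi_{|d|}.
$$
Take $\nu_c(d)\ge|d|$ for which $q_d$ is $\nu_c(d)$-simple. None of these choices involves $X$, and the function $\nu$ promised above is
$$
\nu(d)=\max\{\nu_c(d):0<|c|\le|d|\}.
$$
Finally, for our fixed $c$, consider the clopen sets
\begin{align*}
Q_d&=\{g\in H_c:\langle q_d,g\rangle\equiv0\pmod{P_d}\}\\
&=\{g\in H_c:\langle\psi,g\rangle\equiv c\psi(d)\pmod{p(\psi)}\text{ for all }\psi\in\Psi_{|d|}\}.
\end{align*}

\begin{lemma}\label{arith}
\begin{enumerate}
\item The sets $Q_d$ are pairwise disjoint, $cd\in Q_d$, and $d$ belongs to the support of every element of $Q_d$.
\item If $g\in Q_d$ and $\langle f^R,g\rangle=0$, then $d\in R$.
\item If $g\in H_c$ is not of the form $cx$ with $x\in S$, then some neighborhood of $g$ either lies in one $Q_d$ or misses all of them.
\end{enumerate}
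\end{lemma}

\begin{proof}
(1) Modulo $p(\one_{\{d\}})$, the coefficient of $d$ is $c\not\equiv0$ for elements of $Q_d$, and it is $0$ for elements of $Q_{d'}$ with $d'\ne d$, $|d'|\ge|d|$. Clearly, $cd\in Q_d$.

(2) Let $\psi=f^R_{|d|}$. By \eqref{cong}, $c\psi(d)\equiv\langle\psi,g\rangle\equiv0\pmod{p(\psi)}$. Hence $\psi(d)=0$, that is, the cell $\{d\}$ meets $R$.

(3) We may assume that $g$ lies in no $Q_d$. Then $g\ne cx$ for all $x\in X$, so $g(V)\notin\{0,c\}$ for some cone $V$. Let $\psi=N\one_V$, where $N>|g(V)|+|c|$. Since $p(\psi)>N$, the neighborhood $\{g':g'(V)=g(V)\}$ misses $Q_d$ whenever $\psi\in\Psi_{|d|}$. This leaves only finitely many sets $Q_d$, and they are closed.
\end{proof}

\begin{lemma}\label{integer}
In the integer case, a map \eqref{ext} exists.
\end{lemma}

\begin{proof}
We modify the descent of $g\in H_c$. On arriving at $t_l$, we first check whether $g|[t_l]\in Q_d$ for some $d$, which is then unique and lies in $[t_l]$. If so, we say that $g$ is \emph{captured by $d$ at level $l$}, continue the path straight to $d$, and stop there. If not, we apply the old rule. This yields a path $(t_l)_{l\le L}$, where $L\le\infty$. Let $L_0$ be the level of capture, and let $L_0=L$ if there is no capture.

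For finite $l$ with $1\le l\le L_0$, the \emph{side set} $W_l=[t_{l-1}]\setminus[t_l]$ is a union of cones $V$ of level $l$ with $g(V)=0$. We call it \emph{active at time $r$}, where $l\le r\le L$, if $g(V)\ne0$ for some $r$-cell $V\subset W_l$. If no side set is active at time $r$, let $\kappa_r$ be the identity map of $I$. Otherwise, take the largest $l$ for which $W_l$ is active at time $r$, and let $\kappa_r$ be the nearest point retraction of $I$ onto the smallest interval containing $a(t_{l-1}),a(t_l),\dots,a(t_r)$. We define
$$
\Phi(g)=\kappa_1\circ\dots\circ\kappa_L\,(a(t_L))
$$
if $L<\infty$, and $\Phi(g)=\lim_r\kappa_1\circ\dots\circ\kappa_r\,(a(t_r))$ if $L=\infty$.

The maps $\kappa_r$ do not increase distances, and the range of $\kappa_r$ contains $a(t_r)$. If the range of $\kappa_r$ meets an interval, then $\kappa_r$ maps this interval into itself. Hence, for an infinite path, \eqref{m} gives $\kappa_{m+1}\circ\dots\circ\kappa_r(a(t_r))\in\Delta$ for all $r>m$, so the limit exists. For $x\in S$, the element $cx$ is never captured and has no active side sets, so $\Phi(cx)=\varphi(x)$. It remains to prove continuity.

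Suppose that the path of $g$ is finite. Then no $g|[t_l]$ with $l\le L_0$ has the form $cx$ with $x\in S$, for otherwise the path would follow $x$ forever. By Lemma~\ref{arith}(3), all $g'$ close to $g$ have the same path, the same $L_0$, and the same values on the $(L+1)$-cells. So $\Phi$ is constant near $g$.

Now suppose that the path of $g$ follows $x\in S$ forever. Fix $\varepsilon>0$ and an $m\ge|c|$ satisfying \eqref{m}. Let $m_0\le m$ be the least level with $g|[x|m_0]=cx$, and let $j_0$ be the least $j$ with $l_j>m$. Put
$$
U^+=\{x\}\cup\bigcup_{j\ge j_0}V_j,\qquad
h=\sum_{j\ge j_0}P_{d_{j_0}}\cdots P_{d_{j-1}}\,q_{d_j}\one_{V_j}.
$$
The sets $U$ and $U^+$ are closed in $K$. The functions $f^U$, $f^{U^+}$, and $h$ vanish on $U$ and are locally constant on $K\setminus U$, so they are continuous on $X$. Consider the elements $g'$ such that
\begin{enumerate}
\item[(i)] $g'$ agrees with $g$ on the $m$-cells;
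\item[(ii)] for $l<m_0$, the element $g'|[x|l]$ lies in no $Q_d$;
\item[(iii)] $\langle f,g'|[x|l]\rangle=0$ for $f\in\{f^U,f^{U^+},h\}$ and $m_0\le l\le m$.
\end{enumerate}
They form a neighborhood of $g$; for (ii), we use Lemma~\ref{arith}(3) and the minimality of $m_0$. Fix such a $g'$. From now on, $t_l$, $L$, $L_0$, $W_l$, and $\kappa_r$ refer to $g'$.

If $g'$ is captured at a level not exceeding $m$, then this level is at least $m_0$, and the capturing leaf belongs to $U\subset[x|m]$ by (iii) and Lemma~\ref{arith}(2). So in all cases $t_m=x|m$ and $L_0\ge m_0$. By (i), side sets with indices above $m_0$ are inactive at times $r\le m$, and the maps $\kappa_1,\dots,\kappa_m$ are the same for $g'$ as for $g$. It therefore suffices to show that
$$
v=\kappa_{m+1}\circ\dots\circ\kappa_L\,(a(t_L))\in\Delta,
$$
where $v$ is understood as a limit if $L=\infty$. Indeed, $\Phi$ will then map our neighborhood into the set $\kappa_1\circ\dots\circ\kappa_m(\Delta)$, of diameter at most $2\varepsilon$.

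Let $\lambda\ge m$ be the supremum of the levels $l$ with $t_l=x|l$. For $m<r\le\lambda$, the map $\kappa_r$ takes $\Delta$ into itself. This gives $v\in\Delta$ if $\lambda=L$, so let $\lambda<L$. If some $W_l$ with $l>m$ is active at time $\lambda$, then the whole range of $\kappa_\lambda$ lies in $\Delta$, and again $v\in\Delta$. Thus we may assume that
\begin{equation}\label{quiet}
\text{no side set $W_l$ with $l>m$ is active at time $\lambda$.}
\end{equation}
We claim that \emph{$g'$ is then captured by a leaf of $U$ at a level not exceeding $\lambda+1$}. This will finish the proof: we shall have $a(t_L)\in\Delta$, and for $r>\lambda$ the range of $\kappa_r$ will contain $a(t_\lambda)\in\Delta$, since all side sets will have indices at most $\lambda+1$.

If $L_0\le m$, the claim has already been proved. Let $L_0>m$, and put $\lambda'=\min\{\lambda,L_0\}$ and $s=t_{\lambda+1}$. The set $[x|m]\setminus[x|\lambda']$ is the union of the $W_l$ with $m<l\le\lambda'$, so it splits into cones $V$ branching off $x$ with $g'(V)=0$. Each such $V$ either misses $U^+$ or is one of the $V_j$. In both cases $f^{U^+}$ is constant on $V$, and (iii) gives
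\begin{equation}\label{one}
\langle f^{U^+},g'|[x|\lambda']\rangle=0.
\end{equation}
Moreover,
\begin{equation}\label{two}
\text{if $[s]=V_i$ for some $i$, then }\ \langle f^U,g'|[x|\lambda']\rangle=\langle h,g'|[x|\lambda']\rangle=0.
\end{equation}
To see this, note that $f^U$ and $h$ are constant on the cones $V$ missing $U^+$. If $V=V_j$, then $j<i$ and $|d_j|>m\ge|c|$, so \eqref{sparse} gives
$$
|d_j|\le\nu_c(d_j)\le\nu(d_j)<l_{j+1}\le l_i=\lambda+1.
$$
Hence $f^U$ and $h$ are constant on each $\lambda$-cell contained in $V_j$, and $g'$ vanishes on these cells by \eqref{quiet}. Now \eqref{two} follows from (iii).

Suppose that $L_0\le\lambda$. Then $g'|[x|\lambda']\in Q_d$ for a leaf $d\in[s]$. By \eqref{one} and Lemma~\ref{arith}(2), $d\in U^+$, so $[s]$ is one of the $V_i$. By \eqref{two} and the same lemma, $d\in U$, as claimed.

Suppose that $L_0>\lambda$. Then $\lambda'=\lambda$, and $s$ is the only child of $x|\lambda$ on whose cone $g'$ is nonzero. The function $\psi=f^{U^+}_{\lambda+1}$ is $(\lambda+1)$-simple; let $b$ be its value on $[s]$. By \eqref{cong} and \eqref{one},
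$$
cb=\langle\psi,g'|[x|\lambda]\rangle\equiv0\pmod{p(\psi)}.
$$
So $b=0$, which means that $[s]$ meets $U^+$. Thus $[s]=V_i$ for some $i\ge j_0$. The cone $[x|\lambda]$ contains $V_j$ exactly when $j\ge i$. Dividing the equation for $h$ in \eqref{two} by $P_{d_{j_0}}\cdots P_{d_{i-1}}$, we obtain $\langle q_{d_i},g'|V_i\rangle\equiv0\pmod{P_{d_i}}$. Therefore, $g'$ is captured by $d_i$ at level $\lambda+1$.
\end{proof}

\begin{lemma}\label{dim}
In both cases, $\dim_0H=n$.
\end{lemma}

\begin{proof}
We first show that $\dim_0H\le n$. Let $\mathscr U$ be a finite cozero cover of $H$. Take a countable family $\mathscr F\subset C(H,\bR)$ containing functions whose cozero sets are the members of $\mathscr U$, the characteristic functions of the sets $\{g:g(V)=b\}$, and the coordinates of the maps $g\mapsto\Phi_c(g|V)$, for all cones $V$ and all $b,c\in\Lambda$, $c\ne0$. Applying Lemma~\ref{space}(2) in $\omega$ steps, we find a countable $E\subset S$ with the following property. For any $f\in\mathscr F$, any $e\in H$ supported in $D\cup E$, and any $c_1,\dots,c_k\in\Lambda$, the value $f(e+\sum c_ix_i)$ depends continuously on $(\tilde x_1,\dots,\tilde x_k)$ for distinct $x_i\in S\setminus E$.

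Let $Y$ be the set $H$ with the topology generated by $\mathscr F$ and by the characteristic functions of the sets
\begin{equation}\label{extra}
\{g:g(U(x,\omega)\cap V)=0\},\quad\text{where $x\in E$ and $V$ is a cone}.
\end{equation}
This topology is separable metrizable and coarser than that of $H$, and the members of $\mathscr U$ are open in it. So it is enough to prove that $\dim Y\le n$.

The space $Y$ is covered by the countably many sets
$$
\Pi=\{e+c_1x_1+\dots+c_kx_k:x_i\in V_i\cap(S\setminus E)\},
$$
where $k\ge0$, $e$ is supported in $D\cup E$, the $c_i$ are nonzero, and $V_1,\dots,V_k$ are now arbitrary disjoint cones missing the support of $e$. The map $(\tilde x_1,\dots,\tilde x_k)\mapsto e+\sum c_ix_i$ onto $\Pi\subset Y$ is continuous by the choice of $E$ and because the characteristic functions of the sets \eqref{extra} are constant on $\Pi$. Its inverse is continuous too: the values of $g\in\Pi$ on cones determine $x_i\in C$ continuously, and $\varphi(x_i)=\Phi_{c_i}(g|V_i)$. By Lemma~\ref{indep}(1), $\dim\Pi\le n$.

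Let $g$ belong to the closure of $\Pi$ in $Y$. Its values on cones show that it coincides with $e$ outside $\bigcup V_i$. They also show that, for every large $l$, it is nonzero on exactly one $l$-cell in $V_i$, where its value is $c_i$. Hence $g|V_i=c_iy_i$ for some $y_i\in X$. Furthermore, $g(\{d\})=0$ for all leaves $d\in V_i$, and $g(U(x,\omega)\cap V_i)=0$ for all $x\in E$. So $y_i\in S\setminus E$ and $g\in\Pi$. Thus $\Pi$ is closed, and $\dim Y\le n$ by the countable closed sum theorem \cite[Chapter~1]{Eng}.

Now suppose that $\dim_0H\le n-1$. Take a finite open cover $\mathscr V$ of $I^n$ which has no finite open refinement of order at most $n-1$. The cover $\Phi_1^{-1}(\mathscr V)$ of $H$ has a finite cozero refinement of order at most $n-1$. Restrict it to $X$ and apply Lemma~\ref{space}(2) with $k=1$. We obtain a countable $E\subset S$ and a finite relatively open cover $\{O_i\}$ of $Z=\tilde S\setminus\tilde E$ of order at most $n-1$ such that $O_i\subset C\times N_i$ for some $N_i\in\mathscr V$.

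Let $\rho$ be the Euclidean metric, with $\rho(y,\varnothing)=\infty$. The sets
$$
O_i'=\{y\in C\times N_i:\rho(y,O_i)<\rho(y,Z\setminus O_i)\}
$$
are open in $C\times I^n$ and cover $Z$. Their order is at most $n-1$: if $y$ lies in several of them, then a point of $Z$ almost nearest to $y$ lies in all the corresponding $O_i$. The closed set $(C\times I^n)\setminus\bigcup O_i'$ misses $Z$, so by Lemma~\ref{space}(1) it does not project onto $C$. Hence the $O_i'$ cover some fiber $\{z\}\times I^n$, contrary to the choice of $\mathscr V$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be the discrete group $\bZ$ or a countably infinite discrete Abelian group of prime exponent. Then $A^{\cc}$ is a strongly zero-dimensional group with linear topology which, for every $n\in\{0,1,2,\dots,\infty\}$, contains a closed separable subgroup $H$ with $\dim_0H=n$.
\end{theorem}

\begin{proof}
The topology of $A^{\cc}$ is clearly linear, and $\dim_0A^{\cc}=0$ by Morita's theorem that products of zero-dimensional second countable spaces are strongly zero-dimensional \cite[Theorem~3]{Morita}. For $n=0$, take the trivial subgroup. For finite $n\ge1$, the space $X$ is separable, so $|C(X,A)|\le\cc$, and Lemmas~\ref{closed} and~\ref{dim} give the required subgroup $H_{(n)}$. Finally, $\prod_{n\ge1}H_{(n)}$ is a closed separable subgroup of $(A^{\cc})^\omega\cong A^{\cc}$. Each $H_{(n)}$ is a retract of it, and the dimension $\dim_0$ of a retract does not exceed that of the whole space. So this subgroup is infinite-dimensional.
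\end{proof}

\begin{remark}
It follows that $G^{\cc}$ has closed subgroups of all dimensions whenever a topological group $G$ contains one of the groups $A$ of Theorem~\ref{main} as a discrete subgroup. This applies to $G=\bR$, to all infinite finitely generated discrete Abelian groups, and to all infinite discrete Abelian groups of bounded exponent. For finite $A$, all subgroups of $A^{\cc}$ are strongly zero-dimensional by Shakhmatov's theorem quoted at the beginning. The same is obviously true of $A^\omega$ for countable discrete $A$, so the exponent $\cc$ is the least possible under the continuum hypothesis. We do not know whether $\omega_1$ suffices in ZFC.
\end{remark}

Our last statement is about $\bR$-factorizability.\footnote{A group is \emph{$\bR$-factorizable} if each continuous real-valued function on it factors continuously through a continuous homomorphism onto a second countable group.} Hern\'andez and Tka\v cenko \cite{HT} showed that this property is not inherited by closed subgroups, and the example in \cite{S1} exhibits this failure in a product of second countable groups. Copies of $\bZ$ already suffice.

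\begin{theorem}
The group $\bZ^{\cc}$ contains a closed separable subgroup which is algebraically free Abelian and is not $\bR$-factorizable.
\end{theorem}

\begin{proof}
Take the group $H$ of the integer case with $n=1$. If it were $\bR$-factorizable, then \cite[Theorem~2.7]{Tk} would give $\dim_0H\le\dim_0\bZ^{\cc}=0$, contrary to Lemma~\ref{dim}.
\end{proof}

\end{document}
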